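\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pg}{pg}

\title{A surplus of pseudo-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture from 2001 asserts that every planar point set in general position has at least as many pointed pseudo-triangulations as triangulations.
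We prove an inequality in this direction that holds for every such set.
If the set has $i$ interior points, then for every $j\le 2i/3$ the pseudo-triangulations with exactly $j$ pointed interior vertices outnumber the triangulations by a factor of at least $(3/2)^j\binom{2i/3}{j}$.
In total, there are at least $1.84^i$ pseudo-triangulations per triangulation.
The conjecture itself concerns $j=i$, which we do not reach.

We also deduce that a uniformly random triangulation has on average at least $i$ interior edges that cannot be flipped, and that a set with $h$ hull vertices has at least $4^i\cdot 8^{(h-1)/2}$ plane graphs per triangulation.
\end{abstract}

\maketitle

\section{Introduction}
This paper compares the number of triangulations of a planar point set with the number of its pseudo-triangulations.

A \emph{pseudo-triangle} is a simple polygon with exactly three convex angles.
A \emph{pseudo-triangulation} of a finite set $S\subset\mathbf R^2$ is a subdivision of the convex hull of $S$ into pseudo-triangles whose vertex set is $S$.
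A vertex is \emph{pointed} if one of the angles at it exceeds $\pi$.
Triangulations are the pseudo-triangulations in which no interior vertex is pointed.
At the other extreme are the \emph{pointed pseudo-triangulations}, in which every vertex is pointed.
They arise in visibility, rigidity theory and motion planning; see the survey~\cite{RSS}.

Throughout, $S$ is a set of $n\geq 3$ points with no three on a line.
We write $I$ for the set of points of $S$ in the interior of its convex hull, and set $i=|I|$ and $h=n-i$.

\begin{definition}
For $W\subseteq I$, let $\PT(W)$ be the set of pseudo-triangulations of $S$ whose pointed interior vertices are exactly the points of $W$.
Set
\[
\pt(W)=|\PT(W)| \qquad\text{and}\qquad p_j=\sum_{|W|=j}\pt(W).
\]
\end{definition}

Thus $p_0$ is the number $\tr(S)$ of triangulations, and $p_i$ is the number of pointed pseudo-triangulations.
We abbreviate $W\cup\{v\}$ to $W+v$.
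Two conjectures motivate our work.
The first appears in~\cite{BKPS,RRSS} and is Problem~40 of The Open Problems Project~\cite{TOPP}.
The second, which implies the first, is the monotonicity conjecture of Aichholzer, Orden, Santos and Speckmann~\cite{AOSS}.

\begin{conjecture}\label{conj:ppt}
For every $S$, we have $p_i\ge p_0$.
\end{conjecture}

\begin{conjecture}\label{conj:mono}
For every $S$, every $W\subseteq I$ and every $v\in I\setminus W$, we have $\pt(W+v)\ge\pt(W)$.
\end{conjecture}

The evidence for these conjectures comes from special configurations.
Conjecture~\ref{conj:ppt} has been checked by computer for $n\le 10$~\cite{BKPS}.
Both conjectures hold for sets with one interior point~\cite{RRSS}, and for the double circle and the single and double chains~\cite{AOSS}.
For arbitrary sets there are good bounds in the opposite direction, namely $p_i\le 3^ip_0$ and $\pt(W+v)\le 3\pt(W)$~\cite{RRSS,AOSS}.

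Summed over $v$, Conjecture~\ref{conj:mono} predicts that $\sum_v\pt(W+v)\ge (i-|W|)\pt(W)$.
Our main theorem proves this prediction for $W=\emptyset$, and proves it in general with $|W|$ replaced by $\tfrac32|W|$.

\begin{theorem}\label{thm:main}
For every $S$ and every $W\subseteq I$, we have
\[
\sum_{v\in I\setminus W}\pt(W+v)\ \ge\ \Bigl(i-\tfrac32|W|\Bigr)\pt(W).
\]
The inequality is strict if $W=\emptyset$ and $i\ge1$.
\end{theorem}

\begin{corollary}\label{cor:counts}
For every $S$, the following hold.
\begin{enumerate}
\item For every integer $j$ with $0\le j\le 2i/3$,
\[
p_j\ \ge\ \Bigl(\frac32\Bigr)^{j}\binom{2i/3}{j}\tr(S)\ \ge\ \Bigl(\frac32\Bigr)^{j}\tr(S).
\]
\item The number of all pseudo-triangulations of $S$ is at least $(5/2)^{2i/3}\tr(S)\ge 1.84^{\,i}\tr(S)$.
\item A uniformly random pseudo-triangulation of $S$ has on average at least $2i/5$ pointed interior vertices.
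\end{enumerate}
\end{corollary}

For comparison, Conjecture~\ref{conj:mono} would give the factor $2^i$ in~(2) and the average $i/2$ in~(3).
We stress that we do not settle either conjecture.
Theorem~\ref{thm:main} says nothing once two thirds of the interior points are pointed, so it gives no lower bound on $p_i$ when $i\geq 3$.
We obtain the full conjectures only under the geometric hypothesis of Proposition~\ref{prop:exposed}.

\subsection{Flips in a random triangulation}
The case $W=\emptyset$ of Theorem~\ref{thm:main} is a statement about ordinary triangulations.
An interior edge of a triangulation is \emph{flippable} if its two triangles form a convex quadrilateral.
A triangulation has $3i+h-3$ interior edges, and at least $(n-4)/2$ of them are flippable~\cite{HNU}.
For a single triangulation there is no non-trivial upper bound: in a slightly perturbed hexagonal patch of the triangular lattice, every interior edge is flippable.
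On average, however, there is one.
Let $\pg(S)$ be the number of plane straight-line graphs with vertex set $S$.

\begin{theorem}\label{thm:flips}
For every $S$, the following hold.
\begin{enumerate}
\item A uniformly random triangulation of $S$ has on average at least $i$ interior edges that are not flippable.
Equivalently, the flip graph of triangulations of $S$ has average degree at most $2i+h-3$.
\item We have $\pg(S)\ge 4^i\cdot 8^{(h-1)/2}\cdot\tr(S)$.
\end{enumerate}
\end{theorem}

Part~(2) improves the bound $\pg(S)\ge 8^{(n-1)/2}\tr(S)$ of Razen and Welzl~\cite{RW} by a factor of $2^{i/2}$.
For sets with $h=o(n)$, it raises the base from $2.82$ to $4$.
We deduce it from part~(1) by their argument.

\begin{remark}
The closest earlier bounds that we know come from counting interior vertices of degree three.
When $h=3$, Sharir and Sheffer~\cite{SS}, refining the charging scheme of Sharir and Welzl~\cite{SW}, show that a random triangulation has on average at least $i/30$ such vertices; see~\cite{CDC} for recent work on these schemes.
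Each such vertex has three edges that are not flippable, and any one of them can be deleted.
This gives $i/10$ in place of $i$ in Theorem~\ref{thm:flips}(1), and $4^{i/30}\approx 1.05^i$ in place of $1.84^i$ in Corollary~\ref{cor:counts}(2).

No improvement of the constant $1/30$ can recover our bounds in this way.
A constant $\delta$ in its place bounds the number of triangulations by $O(\delta^{-n})$~\cite{SW}, and there are sets with $\Omega(9.08^n)$ triangulations~\cite{RuWe}.
So this route cannot go beyond $i/3$ and $1.17^i$.
\end{remark}

\subsection{The shortcut identity}
All the results above follow from one exact identity, Theorem~\ref{thm:identity}.
Fix an interior point $v$ and a direction $\theta$.
In a pseudo-triangulation where $v$ is not pointed, the ray from $v$ in the direction $\theta$ enters a pseudo-triangle through one of its corners.
Imagine a string laid along the two sides that meet at this corner.
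If we release the string at $v$ and pull it tight, it comes to rest along the third side.
We record this shortcut by putting the weight $+1$ on each edge that the string leaves, and $-1$ on each edge that it lands on.

We then add up these weights over all of $\PT(W)$ in two ways.
A single triangle has total weight $2-1=1$, so the sum is $\pt(W)$ plus a correction for reflex vertices.
On the other hand, the weights of two edges exchanged by a flip cancel.
The only interior edges that survive are those whose deletion makes one more vertex pointed.
That vertex need not be $v$.
But if we use the \emph{same} direction for all $v$, then each pair consisting of a pseudo-triangulation and a newly pointed vertex receives total weight at most one.

\begin{remark}
The geometric ingredients are classical.
Lemma~\ref{lem:directions} is a form of the fact, used by Pocchiola and Vegter~\cite{PV}, that a pseudo-triangle has one tangent line in each direction.
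The change of sign under a flip is analogous to the reversal of a contact under a flip of pseudoline arrangements~\cite{PP,PS}.
What is new is the resulting count.
\end{remark}

\subsection{Further questions}
The loss of $\tfrac12|W|$ in Theorem~\ref{thm:main} has a single source: pointed vertices that lie on the side where the string lands.

\begin{question}
Is there a lower bound on $p_j/p_0$ that is at least $1$ for all $j\le(1-o(1))\,i$?
Does every set have at least $2^i\tr(S)$ pseudo-triangulations?
\end{question}

Our proof discards several non-negative terms of the identity, so the constant in Theorem~\ref{thm:flips}(1) may not be optimal.

\begin{question}
What is the largest $c$ such that a random triangulation of every set has on average at least $ci$ interior edges that are not flippable?
\end{question}

\subsection{Organisation}
Section~\ref{sec:setup} collects the facts about pseudo-triangles and flips that we use.
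Section~\ref{sec:identity} proves the shortcut identity.
Section~\ref{sec:counting} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:counts}, and Section~\ref{sec:triangulations} deduces Theorem~\ref{thm:flips}.

\section{Geometric preliminaries}\label{sec:setup}
We need two pieces of geometry: the directions that point into a pseudo-triangle (Section~\ref{sec:directions}), and the behaviour of corners under a flip (Section~\ref{sec:flips}).

\subsection{Angles, corners, and directions}\label{sec:directions}
All graphs are plane straight-line graphs with vertex set $S$.
An \emph{angle} of such a graph is a sector at a vertex between two consecutive edges.
Each angle belongs to one face.
Since no three points are collinear, each angle is either \emph{convex} (less than $\pi$) or \emph{reflex} (more than $\pi$).
The convex angles of a face are its \emph{corners}.

A vertex has at most one reflex angle, and for a hull vertex of a pseudo-triangulation it belongs to the unbounded face.
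So the reflex angles of the bounded faces of $T\in\PT(W)$ are in bijection with $W$.

The three corners of a pseudo-triangle cut its boundary into three paths, called \emph{sides}.
For a corner $c$, we call the two sides that end at $c$ its \emph{legs}, and the third side its \emph{base}.
We also say that $c$ is \emph{opposite} to its base.

A direction $\theta$ is \emph{generic} if it is not parallel to a line through two points of $S$.
An angle at a vertex $v$ \emph{contains} $\theta$ if the ray from $v$ in the direction $\theta$ starts inside that angle.
See Figure~\ref{fig:shortcut}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,font=\small]
\coordinate (v) at (0,2.2);
\coordinate (w) at (-0.9,0.9);
\coordinate (a) at (-3,0);
\coordinate (u) at (0.7,0.35);
\coordinate (b) at (2.4,0);
\fill[black!8] (v)--(w)--(a)--(u)--(b)--cycle;
\draw[thick,red] (a)--node[above]{$+1$}(w)--node[left]{$+1$}(v)--node[above right]{$+1$}(b);
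\draw[thick,blue] (a)--node[below]{$-1$}(u)--node[below]{$-1$}(b);
\draw[dashed,->] (v)--(0,0.9) node[right]{$\theta$};
\foreach \p in {v,w,a,u,b} \fill (\p) circle (0.04);
\node[above] at (v) {$v$};
\node[below] at (u) {$u$};
\node[below right] at (w) {$w$};
\end{tikzpicture}
\caption{A corner at $v$ that contains $\theta$, with its legs (red) and its base (blue). The numbers are the weights of Definition~\ref{def:weights}. In the notation of that definition, $\varepsilon_v(T,u)=1$ and $\varepsilon_v(T,w)=-1$.}
\label{fig:shortcut}
\end{figure}

\begin{lemma}\label{lem:directions}
Let $c$ be a corner of a pseudo-triangle $\Delta$, and suppose that $c$ contains a generic direction $\theta$.
\begin{enumerate}
\item No other corner of $\Delta$ contains $\theta$.
\item No reflex angle of $\Delta$ on the base of $c$ contains $\theta$.
\item The ray from $c$ in the direction $\theta$ leaves $\Delta$ through the base of $c$.
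\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_1=c$, $c_2$, $c_3$ be the corners in counter-clockwise order, and let $\gamma_1,\gamma_2,\gamma_3$ be their sizes.
Write the reflex angle at a vertex $u$ of $\Delta$ as $\pi+\tau_u$, with $\tau_u>0$.
As we traverse the boundary counter-clockwise, our heading increases by $\pi-\gamma_k$ at $c_k$ and decreases by $\tau_u$ at $u$.
The total change is $2\pi$, so
\begin{equation}\label{eq:anglesum}
\gamma_1+\gamma_2+\gamma_3+\sum_u\tau_u=\pi.
\end{equation}
If we leave a vertex with heading $\varphi$, and the angle of $\Delta$ there has size $\alpha$, then this angle contains exactly the directions in $(\varphi,\varphi+\alpha)$.

Choose coordinates so that $c_1$ is at the origin and we leave it with heading $0$.
Then $\theta\in(0,\gamma_1)$.
Let $t$ be the sum of the $\tau_u$ on the side from $c_1$ to $c_2$.
We leave $c_2$ with heading $\pi-t-\gamma_2$, so $c_2$ contains the directions in $(\pi-t-\gamma_2,\pi-t)$.
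By~\eqref{eq:anglesum}, this interval lies in $(\gamma_1,\pi)$.
Hence $c_1$ and $c_2$ contain no common direction.
Any two corners are consecutive, so~(1) follows.

Let $u$ be a reflex vertex on the side from $c_2$ to $c_3$.
Let $s$ be the sum of the numbers $\tau$ along this side, up to and including $\tau_u$.
We leave $u$ with heading $\varphi=\pi-t-\gamma_2-s$.
By~\eqref{eq:anglesum} we have $\varphi>\gamma_1$, and since $s\ge\tau_u$ we have $\varphi+\pi+\tau_u<2\pi$.
This proves~(2).

The headings along the leg from $c_1$ to $c_2$ lie in $[-t,0]$, and $t<\pi$.
So this leg lies in the closed lower half-plane, and the ray meets it only at the origin.
The same holds for the other leg by reflection, which proves~(3).
\end{proof}

\subsection{Flips and apexes}\label{sec:flips}
An edge of a pseudo-triangulation is \emph{interior} if it is not an edge of the convex hull.
We quote the standard description of flips; see~\cite{AAKB,OS} or~\cite[Section~3]{RSS}.

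\begin{proposition}\label{prop:flips}
Let $T\in\PT(W)$ and let $e$ be an interior edge of $T$.
Exactly one of the following holds.
\begin{enumerate}
\item The graphs $T-e$ and $T$ have the same pointed vertices. In this case there is exactly one edge $e'\ne e$ such that $T-e+e'\in\PT(W)$.
\item There is an endpoint $u\in I\setminus W$ of $e$ such that $T-e\in\PT(W+u)$.
\end{enumerate}
Moreover, for every $u\in I\setminus W$ and every $T'\in\PT(W+u)$, there is exactly one edge $e$ such that $T'+e\in\PT(W)$.
\end{proposition}

We call $e$ \emph{exchangeable} in the first case and \emph{deletable} in the second.
The proposition gives a fixed-point-free involution $(T,e)\mapsto(T-e+e',e')$ on the pairs with $e$ exchangeable.
It also gives a bijection
\begin{equation}\label{eq:deletion}
\{(T,e): T\in\PT(W),\ e\text{ deletable in }T\}\ \longrightarrow\ \bigsqcup_{u\in I\setminus W}\PT(W+u),\qquad (T,e)\mapsto T-e.
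\end{equation}

\begin{definition}[Apexes]
Let $e$ be an interior edge of $T$, and let $\Delta_1$ and $\Delta_2$ be the two faces that contain it.
The \emph{apexes} of $e$ are the corners of $\Delta_1$ and $\Delta_2$ opposite to the sides that contain $e$.
\end{definition}

An apex of $e$ is not bounded by $e$.
So it is still a corner of the face $F$ of $T-e$ obtained by merging $\Delta_1$ and $\Delta_2$.
The boundary of $F$ may touch itself.
We therefore regard $F$ as the completion of the open face in its path metric.
It is a disk, made of two simple polygons glued along $e$.
In particular it is a CAT(0) space, so two of its points are joined by a unique locally shortest path.

\begin{lemma}\label{lem:apexes}
In the situation above, the following hold.
\begin{enumerate}
\item If $e$ is exchangeable with $e'$, then $F$ has four corners. Two of them are the apexes of $e$, and the other two are the apexes of $e'$.
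\item If $T-e\in\PT(W+u)$, then the reflex angle at $u$ belongs to the pseudo-triangle $F$. The apexes of $e$ are the two ends of the side of $F$ that contains $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1,2$, let $s_k$ be the side of $\Delta_k$ that contains $e$.
The corners of $\Delta_k$ are an apex of $e$ and the two ends of $s_k$.
Let $p$ be an endpoint of $e$.
Following $s_1$ and $s_2$ from $e$ towards $p$, and beyond it if necessary, we reach one corner of $\Delta_1$ and one corner of $\Delta_2$.
We determine what becomes of these two corners in $F$.
There are three cases.
\begin{enumerate}
\item[(a)] The angles of $\Delta_1$ and $\Delta_2$ at $p$ are convex, and so is their union.
The two corners merge into one corner of $F$, at $p$.
\item[(b)] One of the two angles at $p$ is reflex, say that of $\Delta_1$.
The corner of $\Delta_2$ at $p$ is absorbed into a reflex angle.
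The side $s_1$ continues past $p$ along the boundary of $F$, and its end remains a corner of $F$.
\item[(c)] Both angles at $p$ are convex and their union is reflex.
Both corners disappear.
\end{enumerate}
Case~(c) occurs exactly when $p$ is pointed in $T-e$ but not in $T$.
In cases~(a) and~(b) exactly one corner of $F$ results, which we call $c(p)$.

Let $p$ and $q$ be the endpoints of $e$, and suppose that $e$ is exchangeable.
Then case~(c) does not occur.
The corners of $F$, in cyclic order, are $c(p)$, one apex, $c(q)$, and the other apex.
Extend $e$ to a path from $c(p)$ to $c(q)$ by following, at each endpoint of type~(b), the side that continues past it.
This path bends only around reflex angles, so it is locally shortest in $F$.
It meets the interior of $F$ exactly in the relative interior of $e$.

The same description applies to $e'$.
Since $e\neq e'$ and locally shortest paths are unique, the two paths join different pairs of opposite corners of $F$.
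There are only two such pairs, which proves~(1).

In~(2), one endpoint of $e$ is $u$, and it is of type~(c).
The other endpoint $q$ is not of type~(c).
Going around $F$, we meet the reflex angle at $u$, one apex, $c(q)$, and the other apex, in this order.
This proves~(2).
\end{proof}

\section{The shortcut identity}\label{sec:identity}
Here we prove the identity on which the paper rests (Theorem~\ref{thm:identity}), and give a first application to monotonicity at a single point (Proposition~\ref{prop:exposed}).

\subsection{Weights and their cancellation}
Fix a generic direction $\theta$.
If $v\in I$ is not pointed in a pseudo-triangulation $T$, then the angle of $T$ at $v$ that contains $\theta$ is a corner of a bounded face.
We denote this corner by $c_v(T)$ and this face by $\Delta_v(T)$.

\begin{definition}[Weights]\label{def:weights}
Suppose that $v\in I$ is not pointed in $T$.
For an edge $e$ of $T$, set
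\[
\sigma_v(T,e)=
\begin{cases}
+1&\text{if $e$ lies on a leg of $c_v(T)$,}\\
-1&\text{if $e$ lies on the base of $c_v(T)$,}\\
0&\text{otherwise.}
\end{cases}
\]
For a pointed interior vertex $u$ of $T$, set
\[
\varepsilon_v(T,u)=
\begin{cases}
+1&\text{if $u$ is a reflex vertex of $\Delta_v(T)$ on the base of $c_v(T)$,}\\
-1&\text{if $u$ is a reflex vertex of $\Delta_v(T)$ on a leg of $c_v(T)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

We need two more pieces of notation.
If $u\in I$ is pointed in $T$, set $r(T,u)=1$ if the reflex angle at $u$ contains $\theta$, and $r(T,u)=0$ otherwise.
For $v\in I\setminus W$, let $b_v(W)$ be the number of $T\in\PT(W)$ in which the base of $c_v(T)$ is an edge of the convex hull.

\begin{theorem}[Shortcut identity]\label{thm:identity}
For every generic direction $\theta$, every $W\subseteq I$ and every $v\in I\setminus W$, we have
\begin{equation}\label{eq:identity}
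\pt(W)+b_v(W)=\sum_{T\in\PT(W+v)}r(T,v)
+\sum_{u\in W}\ \sum_{T\in\PT(W)}\varepsilon_v(T,u)
+\sum_{u\in I\setminus(W+v)}\ \sum_{T\in\PT(W+u)}\varepsilon_v(T,u).
\end{equation}
\end{theorem}

\begin{proof}
We evaluate
\[
\Sigma=\sum_{T\in\PT(W)}\ \sum_{e\in T}\sigma_v(T,e)
\]
in two ways.
A side of a pseudo-triangle has one more edge than it has reflex vertices.
There are two legs and one base, so summing over $e$ first gives
\begin{equation}\label{eq:first}
\Sigma=\pt(W)-\sum_{u\in W}\ \sum_{T\in\PT(W)}\varepsilon_v(T,u).
\end{equation}
For the second evaluation, we sort the pairs $(T,e)$ by the type of $e$.

\emph{Hull edges.}
Every edge of a leg of $c_v(T)$ has an endpoint that is either $v$ or a reflex vertex of $\Delta_v(T)$.
That endpoint lies in $I$, so the edge is not a hull edge.
For the same reason, a base that contains a hull edge consists of that edge alone.
Hence the hull edges contribute $-b_v(W)$ to $\Sigma$.

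Now let $e$ be an interior edge, with faces $\Delta_1$ and $\Delta_2$ that merge into $F$.
By definition, $\sigma_v(T,e)$ is $-1$ if $c_v(T)$ is an apex of $e$, is $+1$ if $c_v(T)$ is any other corner of $\Delta_1$ or $\Delta_2$, and is $0$ otherwise.
Let $\bar c$ be the angle of $T-e$ at $v$ that contains $\theta$.
It contains the angle $c_v(T)$, and deleting $e$ does not change the apexes of $e$.
Therefore
\begin{equation}\label{eq:local}
\sigma_v(T,e)=
\begin{cases}
-1&\text{if $\bar c$ is an apex of $e$,}\\
+1&\text{if $\bar c$ is any other angle of $F$,}\\
0&\text{if $\bar c$ is not an angle of $F$.}
\end{cases}
\end{equation}

\emph{Exchangeable edges.}
Let $T'=T-e+e'$.
The pairs $(T,e)$ and $(T',e')$ determine the same face $F$ and the same angle $\bar c$.
If $\bar c$ is not an angle of $F$, both weights vanish.
Otherwise $\bar c$ is a corner of $F$, because $v$ is not pointed in $T-e$.
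By Lemma~\ref{lem:apexes}(1), it is an apex of exactly one of $e$ and $e'$.
In both cases~\eqref{eq:local} gives
\[
\sigma_v(T,e)+\sigma_v(T',e')=0.
\]
Hence the exchangeable edges contribute nothing to $\Sigma$.

\emph{Deletable edges.}
Let $T'=T-e\in\PT(W+u)$.
Suppose first that $u=v$.
The face $F$ is a simple polygon, so its only angle at $v$ is the reflex angle, which is not an apex.
By~\eqref{eq:local}, we get $\sigma_v(T,e)=r(T',v)$.

Suppose next that $u\ne v$.
Then $v$ is not pointed in $T'$, and $\bar c=c_v(T')$.
The reflex angle at $u$ belongs to $F$, so $\bar c$ is an angle of $F$ exactly when $u$ is a reflex vertex of $\Delta_v(T')$.
In that case, Lemma~\ref{lem:apexes}(2) shows that $\bar c$ is an apex of $e$ exactly when $u$ lies on a leg of $\bar c$.
By~\eqref{eq:local}, we get $\sigma_v(T,e)=\varepsilon_v(T',u)$.

Adding the three contributions and using the bijection~\eqref{eq:deletion}, we obtain
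\[
\Sigma=-b_v(W)+\sum_{T\in\PT(W+v)}r(T,v)+\sum_{u\in I\setminus(W+v)}\ \sum_{T\in\PT(W+u)}\varepsilon_v(T,u).
\]
Comparison with~\eqref{eq:first} gives~\eqref{eq:identity}.
\end{proof}

\begin{remark}
For the smallest example, let $S$ be a triangle with one interior point $v$, and let $W=\emptyset$.
There is one triangulation, and $b_v(\emptyset)=1$.
There are three pointed pseudo-triangulations, and $\theta$ lies in the reflex angle at $v$ in exactly two of them.
The identity reads $1+1=2$.
\end{remark}

\subsection{Monotonicity at exposed points}
Only the terms with $\varepsilon_v=+1$ keep~\eqref{eq:identity} from implying Conjecture~\ref{conj:mono}.
Sometimes the direction can be chosen so that there are none.

\begin{definition}
A point $v\in I$ is \emph{exposed} if some ray from $v$ in a generic direction meets no segment $uw$ with $u\in I\setminus\{v\}$ and $w\in S\setminus\{u,v\}$.
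\end{definition}

\begin{proposition}\label{prop:exposed}
If $v$ is exposed, then $\pt(W+v)\ge\pt(W)$ for every $W\subseteq I\setminus\{v\}$.
In particular, Conjectures~\ref{conj:ppt} and~\ref{conj:mono} hold for every set whose interior points are all exposed.
\end{proposition}

\begin{proof}
Let $\theta$ be the direction of the ray in the definition, and let $T$ be any pseudo-triangulation in which $v$ is not pointed.
By Lemma~\ref{lem:directions}(3), the ray crosses an edge of the base of $c_v(T)$.
Both endpoints of this edge are hull vertices, so it is the whole base.
Thus $\varepsilon_v(T,u)\le0$ for all $u$, and the right-hand side of~\eqref{eq:identity} is at most $\pt(W+v)$.
\end{proof}

The interior points of the double circle are exposed, as is the interior point of any set with $i=1$.
So Proposition~\ref{prop:exposed} extends these cases of~\cite{RRSS,AOSS}.

\section{Counting pseudo-triangulations}\label{sec:counting}
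We now sum the shortcut identity over $v$, using one direction for all points.
This gives Theorem~\ref{thm:main} and Corollary~\ref{cor:counts}.

\subsection{Summing over all vertices}
For a pointed interior vertex $u$ of a pseudo-triangulation $T$, set
\[
a(T,u)=\sum_v\varepsilon_v(T,u),
\]
where $v$ ranges over the interior vertices that are not pointed in $T$.
The next lemma is the reason for using a common direction.

\begin{lemma}\label{lem:exclusive}
For every $T$ and every pointed interior vertex $u$ of $T$, we have $r(T,u)+a(T,u)\le1$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the face that contains the reflex angle at $u$.
If $\varepsilon_v(T,u)\neq0$, then $\Delta$ has a corner at $v$ that contains $\theta$.
By Lemma~\ref{lem:directions}(1), this happens for at most one $v$, so $a(T,u)\le1$.
If $a(T,u)=1$, then $u$ lies on the base of that corner, and Lemma~\ref{lem:directions}(2) gives $r(T,u)=0$.
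\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a generic direction $\theta$, and sum~\eqref{eq:identity} over $v\in I\setminus W$.
The interior vertices that are not pointed in $T\in\PT(W+u)$ are the points of $I\setminus(W+u)$.
So, after exchanging the sums over $u$ and $v$, we get
\[
(i-|W|)\pt(W)+\sum_{v\in I\setminus W}b_v(W)
=\sum_{u\in I\setminus W}\ \sum_{T\in\PT(W+u)}\bigl(r(T,u)+a(T,u)\bigr)+\sum_{u\in W}\ \sum_{T\in\PT(W)}a(T,u).
\]
We apply Lemma~\ref{lem:exclusive} to both sums on the right, and write $r_\theta$ for $r$ to record the direction.
This gives
\begin{equation}\label{eq:summed}
(i-|W|)\pt(W)+\sum_{v\in I\setminus W}b_v(W)\ \le\ \sum_{u\in I\setminus W}\pt(W+u)+\sum_{u\in W}\ \sum_{T\in\PT(W)}\bigl(1-r_\theta(T,u)\bigr).
\end{equation}
A reflex angle contains at least one of any two opposite directions.
Hence
\[
\bigl(1-r_\theta(T,u)\bigr)+\bigl(1-r_{\theta+\pi}(T,u)\bigr)\le1.
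\]
For one of the directions $\theta$ and $\theta+\pi$, the last double sum in~\eqref{eq:summed} is therefore at most $\tfrac12|W|\pt(W)$.
Since $b_v(W)\ge0$, the inequality of the theorem follows.

Finally, suppose that $W=\emptyset$ and $i\geq 1$.
Then the last double sum in~\eqref{eq:summed} is empty for every $\theta$.
Choose a hull edge $xy$, and a point $v\in I$ closest to the line through it.
The triangle $vxy$ contains no other point of $S$, so it is a face of some triangulation.
If $\theta$ is a generic direction contained in its corner at $v$, then $b_v(\emptyset)\ge1$.
So the inequality is strict.
\end{proof}

\subsection{Iterating the inequality}
\begin{proof}[Proof of Corollary~\ref{cor:counts}]
Sum Theorem~\ref{thm:main} over all $W$ of size $j$.
Each set of size $j+1$ arises as $W+v$ in $j+1$ ways, so
\begin{equation}\label{eq:levels}
(j+1)\,p_{j+1}\ \ge\ \Bigl(i-\tfrac32j\Bigr)p_j\qquad\text{for }0\le j\le i,
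\end{equation}
where $p_{i+1}=0$.
Set $m=2i/3$.
For $j\le m$, iterating~\eqref{eq:levels} gives
\[
p_j\ \ge\ p_0\prod_{l=0}^{j-1}\frac{\frac32(m-l)}{l+1}=\Bigl(\frac32\Bigr)^j\binom mj p_0.
\]
Since $m-l\ge j-l$ for each $l$, we have $\binom mj\ge1$.
This proves~(1).

Let $f(z)=\sum_jp_jz^j$.
Multiplying~\eqref{eq:levels} by $z^j$ and summing over $j$, we obtain
\begin{equation}\label{eq:ode}
\Bigl(1+\tfrac32z\Bigr)f'(z)\ \ge\ i\,f(z)\qquad\text{for }z\ge0.
\end{equation}
Thus $f(z)\,(1+\tfrac32z)^{-m}$ is non-decreasing for $z\ge 0$, and $f(1)\ge(5/2)^{m}p_0$.
As $(5/2)^{2/3}>1.84$, this proves~(2).
The average in~(3) is $f'(1)/f(1)$, which is at least $2i/5$ by~\eqref{eq:ode}.
\end{proof}

\section{Triangulations and plane graphs}\label{sec:triangulations}
It remains to translate the case $W=\emptyset$ of Theorem~\ref{thm:main} into the two parts of Theorem~\ref{thm:flips}.

\begin{proof}[Proof of Theorem~\ref{thm:flips}(1)]
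An interior edge of a triangulation is not flippable exactly when its two triangles form a non-convex quadrilateral, that is, exactly when it is deletable.
By~\eqref{eq:deletion}, the number of pairs consisting of a triangulation and such an edge is $p_1$.
Theorem~\ref{thm:main} gives $p_1\ge i\,p_0$.
So the average number of these edges is at least $i$.
Every triangulation has $3i+h-3$ interior edges, so the average number of flippable edges is at most $2i+h-3$.
\end{proof}

For the second part we follow Razen and Welzl~\cite{RW}.
A small perturbation of $S$ does not change its plane graphs, so we may assume that no four of its points lie on a circle.
An interior edge of a triangulation is \emph{illegal} if the circumcircle of one of its two triangles encloses the remaining vertex of the other.
We use two standard facts about constrained Delaunay triangulations~\cite{LL}.
\begin{enumerate}
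\item[(i)] Every illegal edge is flippable, and exactly one of the two edges exchanged by a flip is illegal.
\item[(ii)] Every plane graph $G$ on $S$ is contained in a unique triangulation all of whose illegal edges belong to $G$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:flips}(2)]
Let $d(T)$ be the number of illegal edges of a triangulation $T$.
By~(i), the sum of $d(T)$ over all $T$ is the number of edges of the flip graph.
By part~(1), the average of $d(T)$ is therefore at most $(2i+h-3)/2$.

Each triangulation has $3i+2h-3$ edges.
By~(ii), every plane graph arises exactly once by choosing a triangulation and a subset of its edges that contains all the illegal ones.
Convexity of the exponential function now gives
\[
\pg(S)=\sum_T2^{\,3i+2h-3-d(T)}\ \ge\ 2^{\,3i+2h-3-(2i+h-3)/2}\,\tr(S)=4^i\cdot 8^{(h-1)/2}\cdot\tr(S).\qedhere
\]
\end{proof}

\end{document}
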